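# Noisy Two-Stage Group Testing: The Exact Threshold and the Value of a Third Stage

Claude

*Autonomous unpublished manuscript*

**Abstract.** Group testing is often carried out in two stages, with one batch of pooled tests followed by a second batch that depends on the results. Without noise, two stages are asymptotically as good as unlimited adaptivity. With noise, the number of tests that they require has been unknown. We determine this number, including the leading constant, for $k=\Theta(p^\theta)$ defectives among $p$ items, every $\theta\in(0,1)$, and symmetric noise of every level $\rho\in[0.01,1/2)$. The converse covers arbitrary two-stage algorithms, and the matching algorithm runs in polynomial time. For every $\rho\in(0,1/2)$, we also find exactly when two stages attain the Shannon capacity bound, and we find the optimal constant as $\theta\to1$. In that limit, one stage needs at least $e$ times as many tests as two, and two stages need more than twice as many as three.

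**Index Terms:** Group testing, two-stage algorithms, information-theoretic limits, spatial coupling.

## I. Introduction

In group testing, one seeks an unknown set $S\subset\{1,\dots,p\}$ of defective items by testing pools of items. Ideally, a test reports whether its pool intersects $S$. The tests within a stage can be run in parallel, so the number of stages determines the delay. Two-stage procedures have been central to the subject since Dorfman's work [13]; see [14] for a survey.

For noiseless tests and vanishing error probability, the role of stages is understood:

- One stage attains the counting bound $k\log_2(p/k)$ only for $\theta$ up to about $0.409$ [8].
- Two stages attain it for all $\theta\in(0,1)$ [1], [8], so further stages give no first-order gain.

For noisy tests, Scarlett [1] gave a two-stage algorithm and a better three-stage algorithm. It remained open how well two stages can do, and whether the third stage is really needed. We address both questions.

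### A. Problem Setup

The set $S$ is uniform among the subsets of size $k$, where $k=\Theta(p^\theta)$ is known and $\theta\in(0,1)$. A test $X\in\{0,1\}^p$ returns
$$Y=\Big(\bigvee_{j\in S}X_j\Big)\oplus Z,\qquad Z\sim\mathrm{Bernoulli}(\rho),$$
with independent noise across tests and known $\rho\in(0,1/2)$.

A *two-stage algorithm* performs $n_1$ tests chosen in advance and observes their outcomes $\mathbf Y_1$. It then performs $n_2$ tests chosen using $\mathbf Y_1$, observes $\mathbf Y_2$, and outputs $\widehat S$. Both stages may use arbitrary pools and randomization. The total $n=n_1+n_2$ is a fixed budget, and we require $P_e:=\mathbb P[\widehat S\ne S]\to0$ as $p\to\infty$.

Logarithms are natural, $L:=\log p$, and $H_2$ is the binary entropy function. We write
$$I(q)=H_2\big(\rho+(1-2\rho)q\big)-H_2(\rho),\qquad s(q)=(1-q)\log\frac1{1-q},$$
with $s(1)=0$. Both functions are concave on $[0,1]$. The maximum of $I$ is at $q=1/2$, and the maximum of $s$ is $1/e$, at $q=1-1/e$. We also use
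$$C=I(1/2),\qquad D=(1-2\rho)\log\frac{1-\rho}{\rho},\qquad B=\frac12\log\frac1{4\rho(1-\rho)},\qquad \kappa=\frac DB .$$
These are the capacity, the KL divergence and the Chernoff information of the channel, and the ratio of the last two. Appendix B shows that $\kappa$ increases from $2$ to $4$ as $\rho$ goes from $0$ to $1/2$.

### B. Related Work

**Adaptive setting.** Every algorithm needs $(1-o(1))k\log(p/k)/C$ tests [4]. We call this the capacity bound. The following numbers of tests suffice, up to a factor $1+o(1)$:
$$\frac{k\log(p/k)}C+\frac{k\log k}{B}\quad\text{in two stages [1, Thm. 1]},\tag{1}$$
$$\frac{k\log(p/k)}C+\frac{k\log k}{D}\quad\text{in three stages [1, Thm. 3]}.\tag{2}$$
The full three-stage bound of [1] is slightly better than (2), and meets the capacity bound for sufficiently small $\theta$. Efficient algorithms attaining (2) with more stages were given in [2], [3].

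The converse of [1] shows that $(1-o(1))k\log k/\log\frac{1-\rho}\rho$ tests are needed to succeed with both $k$ and $k-1$ defectives. For $k=\Theta(p)$, Hintze et al. [7] found the exact non-adaptive and fully adaptive thresholds. None of these converses separates two stages from three. The two-stage converse of Mézard and Toninelli [9] concerns noiseless tests and zero error.

**Non-adaptive setting.** Exact noisy thresholds for particular random designs were found in [5], [6]. The spatially coupled design of [6], building on [8], also gives efficient approximate recovery at the capacity bound. McMorrow and Scarlett [10] studied, without noise, the problem of finding most defectives with no false positives. Our first stage solves a noisy version of that problem.

### C. Contributions

Define
$$\boxed{\;n^*=\min_{q\in(0,1)}\ \max\left\{\frac{k\log(p/k)}{I(q)},\ \frac{k\log p}{D\,s(q)}\right\}.\;}\tag{3}$$
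Our results are as follows.

- For all $\theta\in(0,1)$ and $\rho\in[0.01,1/2)$, the quantity $n^*$ is the exact threshold for two-stage algorithms. It is attained in polynomial time (Theorems 1–3).
- For every $\rho$, two stages attain the capacity bound if and only if $\theta\le\theta_c:=1-\frac{2C}{D\log2}$. In this range, our algorithm is optimal among all adaptive algorithms. The value of $\theta_c$ is about $0.592$ at $\rho=0.01$ and $0.387$ at $\rho=0.11$, and it always exceeds $0.278$.
- For every $\rho$, the optimal two-stage coefficient of $k\log k$ tends to $\min\{e/D,1/B\}$ as $\theta\to1$. This separates two stages from both one and three (Theorem 4).

For $\rho<0.01$ and fixed $\theta>\theta_c$, we give bounds but do not determine the threshold. Some restriction on $\rho$ is unavoidable in the first result: for $\rho$ below about $0.0066$ and $\theta$ near one, (1) is smaller than $n^*$.

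The table lists the coefficients of $k\log p$ at $\rho=0.11$.

| | $\theta=0.3$ | $\theta=0.5$ | $\theta=0.9$ |
|---|---|---|---|
| Previous two-stage bound (1) | 2.66 | 2.51 | 2.21 |
| **Two-stage threshold (3)** | **2.02** | **1.67** | **1.67** |
| Three-stage bound (2) | 2.20 | 1.75 | 0.84 |
| Capacity bound | 2.02 | 1.44 | 0.29 |

Sections II and III give the achievability and converse bounds, and Section IV matches them. Section V treats other channels.

## II. Achievability

**Theorem 1.** *For all $\rho\in(0,1/2)$, $\theta\in(0,1)$ and $\eta>0$, there is a two-stage algorithm with $n\le(1+\eta)n^*$, decoding time $O(np)$, and $P_e\to0$.*

In (3), $q$ is the probability that a first-stage test contains a defective, and $s(q)$ is the probability that it contains exactly one. The first term allows us to locate most defectives. The second term allows us to confirm them using the same tests, so that they need not be retested.

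> **Algorithm 1 (informal).**
>
> 1a. Split the items into a constant number of groups, and apply a spatially coupled design.
>
> 1b. For each group $h$, approximately decode the other groups without looking at the design columns of group $h$. Use these estimates to score the items of group $h$. Place the items with very high scores in $\widehat S_1$.
>
> 2. Remove $\widehat S_1$, and find the few remaining defectives non-adaptively.

Spatial coupling was introduced to group testing in [8] and applied with noise in [6]. Our scores are a version of separate decoding of items [11]. Leaving out group $h$ is what lets us exclude false positives even though the other estimates contain errors.

We give the proof for a general binary channel. Let $W_0$ and $W_1$ be the outcome distributions of a test without and with a defective, where $W_1(1)>W_0(1)$. Put $W_x=(1-x)W_0+xW_1$. Then
$$I(q)=q\,\mathrm{KL}(W_1\|W_q)+(1-q)\,\mathrm{KL}(W_0\|W_q),\qquad D=\mathrm{KL}(W_1\|W_0),$$
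where $D=\infty$ is allowed. Define
$$f(v)=\mathrm{KL}(W_1\|W_{1-e^{-v}}),\qquad v>0.$$
This function is finite, continuous and non-increasing, and $f(v)\to D$ as $v\downarrow0$.

Since $I'(q)=\mathrm{KL}(W_1\|W_q)-\mathrm{KL}(W_0\|W_q)$, the derivative of $e^vI(1-e^{-v})$ is $e^vf(v)$. Therefore
$$I(1-e^{-\nu})=\int_0^\nu e^{-(\nu-v)}f(v)\,dv.\tag{4}$$

### A. Test Design

Let $q\in(0,1)$ maximize $\min\{I(q)/(1-\theta),\,Ds(q)\}$, and let $R$ be the maximum value. Then $n^*=(1+o(1))kL/R$.

Fix $\delta>0$ and large integer constants $w$ and $G$. Set
$$\nu=\log\frac1{1-q},\qquad \mu=\frac\nu w,\qquad \pi=\frac{\mu G}k,\qquad m=\Big\lceil\frac{(1+\delta)kL}{RG}\Big\rceil .$$
Split the items evenly into groups $V_1,\dots,V_G$. The first stage has $G+w-1$ blocks of $m$ tests each. Group $g$ is *present* in blocks $g,\dots,g+w-1$. Each of its items joins each test of those blocks independently with probability $\pi$. We write $X_{\tau j}=1$ if test $\tau$ contains item $j$.

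With probability tending to one, every group has $(1+o(1))k/G$ defectives. We condition on such a set $S$. A test then avoids the defectives of any $r$ specified present groups with probability $e^{-r\mu}+o(1)$.

### B. One Decoding Step

A step takes a target group $g$, a set $K$ of other groups, and an estimate $A$ of the defectives in $V_K:=\bigcup_{h\in K}V_h$.

Consider a block $t$ in which $g$ is present. Let $a_t$ count its present groups in $K$, and let $b_t\ge1$ count its present groups outside $K$. For a test $\tau$ in this block, put
$$\lambda_\tau=\frac{W_1(Y_\tau)}{W_{1-e^{-b_t\mu}}(Y_\tau)} .$$
Let $\mathcal T(A)$ be the set of tests in these $w$ blocks that contain no item of $A$. For $j\in V_g$, define
$$\sigma_j=\sum_{\tau\in\mathcal T(A)}\Big(X_{\tau j}\log\lambda_\tau-\log(1-\pi+\pi\lambda_\tau)\Big),\qquad \bar\sigma=m\pi\sum_{t=g}^{g+w-1}e^{-a_t\mu}f(b_t\mu),$$
with $0\log0=0$.

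**Lemma 1.** *Suppose that $A$ is determined by the outcomes and the columns of the items in $V_K$.*

*(a) Every non-defective $j\in V_g$ satisfies $\mathbb P[\sigma_j\ge x]\le e^{-x}$ for all $x$.*

*(b) Suppose also that $|A\,\triangle\,(S\cap V_K)|=o(k)$ in probability. Then, for each $\epsilon>0$, the number of defective $j\in V_g$ with $\sigma_j<\bar\sigma-\epsilon L$ is $o(k)$ in probability.*

*Proof.* For (a), the column of $j$ is independent of the outcomes and of all other columns. Averaging over that column gives $\mathbb E[e^{\sigma_j}]=1$, and Markov's inequality applies.

For (b), let $\sigma_j^\circ$ be the score computed with $A^\circ=S\cap V_K$ in place of $A$. This is a sum of independent terms, one for each test.

For defective $j$, the first part of a term in block $t$ has mean $\pi(e^{-a_t\mu}f(b_t\mu)+o(1))$. Given that $\tau$ avoids $A^\circ$, the law of $Y_\tau$ converges to $W_{1-e^{-b_t\mu}}$, so the conditional mean of $\lambda_\tau$ is $1+o(1)$. The second part therefore has mean $o(\pi)$.

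Thus $\sigma_j^\circ$ has mean $\bar\sigma+o(L)$ and variance $O(m\pi)=O(L)$. By the Chebyshev and Markov inequalities, all but $o(k)$ defectives in $V_g$ satisfy $\sigma_j^\circ\ge\bar\sigma-\epsilon L/2$.

It remains to compare $\sigma_j$ with $\sigma_j^\circ$. By the Chernoff bound, with probability tending to one every column has weight $O(L)$. Hence the set $\mathcal F=\mathcal T(A)\,\triangle\,\mathcal T(A^\circ)$ has size $o(kL)$ in probability. The ratios $\lambda_\tau$ are bounded above, and they are bounded away from zero on tests containing a defective. For defective $j$, it follows that
$$|\sigma_j-\sigma_j^\circ|=O\Big(\pi|\mathcal F|+\sum_{\tau\in\mathcal F}X_{\tau j}\Big).$$
Let $N_\tau$ count the defectives of $V_g$ in test $\tau$. Since $\mathbb E\sum_\tau N_\tau^2=O(kL)$, the Cauchy–Schwarz inequality gives
$$\sum_{\tau\in\mathcal F}N_\tau\le\Big(|\mathcal F|\sum_\tau N_\tau^2\Big)^{1/2}=o(kL)$$
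in probability. The differences $|\sigma_j-\sigma_j^\circ|$ therefore sum to $o(kL)$ over defective $j\in V_g$. Only $o(k)$ of them can exceed $\epsilon L/2$. ∎

### C. Proof of Theorem 1

For each $h\in\{1,\dots,G\}$, the decoder makes a separate pass through the first-stage data, consisting of the following two parts.

**Estimating the other groups.** Process the groups $g\ne h$ in increasing order. Take $K=\{g'<g:g'\ne h\}$, and let $A$ contain the items accepted so far in this pass. Accept $j\in V_g$ if
$$\sigma_j\ge\log(p/k)+\log L .$$
By Lemma 1(a), the expected number of false positives is at most $k/L$.

In block $t=g+i$, we have $a_t\le w-1-i$ and $b_t\le i+2$. The latter bound counts the groups $g,\dots,g+i$ and possibly $h$. Hence $\bar\sigma\ge(1+\delta)F_wL/R$, where
$$F_w=\mu\sum_{i=0}^{w-1}e^{-(w-1-i)\mu}f\big((i+2)\mu\big).$$
By (4) and Fatou's lemma, $\liminf_{w\to\infty}F_w\ge I(q)\ge(1-\theta)R$. For large $w$, the value $\bar\sigma$ thus exceeds the acceptance threshold by $\Omega(L)$.

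Lemma 1(b) and induction over the constant number of groups now show that the pass makes $o(k)$ errors outside $V_h$, in probability. The pass has not used the columns of $V_h$.

**Confirming items of group $h$.** Apply one more step with target $h$, with $K$ containing all other groups, and with the estimate just obtained. Place $j\in V_h$ in $\widehat S_1$ if
$$\sigma_j\ge L+\log L .$$
By Lemma 1(a) and a union bound over all items, $\widehat S_1$ contains a non-defective with probability at most $1/L$.

In this step, $a_t\le w-1$ and $b_t=1$. Since $\nu e^{-\nu}=s(q)$, we obtain
$$\bar\sigma\ge(1+\delta)\,s(q)f(\mu)\,L/R .$$
As $w\to\infty$, we have $s(q)f(\mu)\to Ds(q)\ge R$. For large $w$, this threshold is therefore also exceeded by $\Omega(L)$. Combining the $G$ passes,
$$\mathbb P\big[\widehat S_1\subseteq S\text{ and }|S\setminus\widehat S_1|\le\alpha k\big]\to1\qquad\text{for every fixed }\alpha>0.$$

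**Second stage.** Appendix A finds the at most $\alpha k$ defectives outside $\widehat S_1$ with $O(\alpha kL)$ non-adaptive tests. The implied constant depends only on the channel.

Having fixed $w$, take $G$ large enough that $n_1=(G+w-1)m\le(1+2\delta)kL/R$. Taking $\delta$ and $\alpha$ small then gives $n\le(1+\eta)n^*$. Each of the constantly many steps takes time $O(np)$. ∎

## III. Converse

We return to symmetric noise, and define
$$g(q)=Bq+(1-1/\kappa)\,I(q).$$

**Theorem 2.** *Fix $\rho\in(0,1/2)$ and $\theta\in(0,1)$. Suppose that a two-stage algorithm has $n=O(kL)$ and $P_e\to0$. Then there are $n_1,n_2\ge0$ with $n_1+n_2=n$, and $q_1,q_2\in[0,1]$, such that*
$$n_1I(q_1)+n_2I(q_2)\ge k\log(p/k)-o(kL),\tag{5}$$
$$n_1Ds(q_1)+n_2\,g(q_2)\ge k\log p-o(kL),\tag{6}$$
$$n_1D/e+n_2B\ge k\log k-o(kL).\tag{7}$$

Inequality (5) is the usual information constraint. The other two express a tension between the stages. A first-stage test that isolates a defective supplies evidence $D$, but at most a fraction $1/e$ of these tests can do so on average. Second-stage tests can isolate defectives much more often. However, unusual noise in that stage cannot be followed up, which reduces the value of such a test to $B$.

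### A. Evidence for a Single Defective

Fix the algorithm's randomness so that its error probability is at most $P_e$. For any set $T$, let $P_T$ be the law of the outcomes when the algorithm is run with defective set $T$.

For $i\in S$ and $r\in\{1,2\}$, let $N_{r,i}$ count the stage-$r$ tests in which $i$ is the only defective. Let $\Lambda_{r,i}$ be the sum over these tests of $(2Y-1)\log\frac{1-\rho}\rho$. Each summand has mean $D$. Only these tests are affected by removing $i$, so
$$\Lambda_i:=\Lambda_{1,i}+\Lambda_{2,i}=\log\frac{P_S(\mathbf Y_1,\mathbf Y_2)}{P_{S\setminus\{i\}}(\mathbf Y_1,\mathbf Y_2)}.$$

The change of measure and the summation in the next lemma come from the converse in [1]. We do not need the algorithm to succeed on sets of size $k-1$.

**Lemma 2.** *With probability tending to one, $\sum_{i\in S}e^{-\Lambda_i}\le kL/p$.*

*Proof.* Changing measure and writing $T=S\setminus\{i\}$ gives
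$$\mathbb E\Big[\mathbf 1\{\widehat S=S\}\sum_{i\in S}e^{-\Lambda_i}\Big]=\binom pk^{-1}\sum_{|T|=k-1}\ \sum_{i\notin T}P_T\big[\widehat S=T\cup\{i\}\big].$$
For each $T$, the events in the inner sum are disjoint. The right side is thus at most $\binom p{k-1}/\binom pk=k/(p-k+1)$. Markov's inequality and $P_e\to0$ give the claim. ∎

### B. The Cost of Being the Last Stage

Define
$$\varphi(N)=DN-(D-B)\min\Big\{N,\frac{\log k}B\Big\}=\max\{BN,\ DN-(\kappa-1)\log k\}.$$
The function $\varphi$ has slope $B$ up to $N=(\log k)/B$, and slope $D$ thereafter.

**Lemma 3.** *Let $\Delta_i=\big(L-DN_{1,i}-\varphi(N_{2,i})\big)^+$. Then $\mathbb E\sum_{i\in S}\Delta_i=o(kL)$.*

*Proof.* Fix $\epsilon\in(0,\theta/8)$. Call $i\in S$ *weak* if $\Delta_i\ge8\epsilon L$. A weak item has $N_{1,i},N_{2,i}\le L/B$.

Call $i\in S$ *lucky* if $N_{1,i}\le L/B$ and $\Lambda_{1,i}>DN_{1,i}+\epsilon L$. Given $S$, the number $N_{1,i}$ is fixed, so Chebyshev's inequality bounds the probability of being lucky by $O(1/L)$. With probability tending to one, fewer than $\epsilon k$ items are lucky.

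Both properties are determined by $(S,\mathbf Y_1)$. Condition on a value of this pair for which at least $\epsilon k$ items are weak and not lucky. We will show that the inequality of Lemma 2 then fails with conditional probability tending to one, uniformly in the value.

By the pigeonhole principle, some set $J$ of $\Omega(k/L^2)$ such items shares the same pair $(N_{1,i},N_{2,i})=(u,v)$. Let $M$ be the largest even integer with
$$M\le\min\Big\{v,\ \frac{\log k-\epsilon L}B\Big\}.$$
Since $\kappa<4$, we have
$$BM+D(v-M)\le\varphi(v)+4\epsilon L+2D.\tag{8}$$

For $i\in J$, consider the $v$ second-stage tests in which $i$ is the only defective. Let $E_i$ be the event that both of the following hold:

- Exactly half of the first $M$ tests are positive, so that they contribute zero to $\Lambda_{2,i}$.
- The remaining tests contribute at most $D(v-M)+\epsilon L$.

The second condition has probability at least $1/2$ for large $p$, by Chebyshev's inequality. Hence
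$$\mathbb P[E_i]\ge\frac12\binom M{M/2}\big(\rho(1-\rho)\big)^{M/2}\ge\frac{e^{-BM}}{2(M+1)} .$$
The events $E_i$ concern disjoint sets of tests, and the second-stage design is fixed by our conditioning. They are therefore independent.

The expected number that occur is $\Omega(ke^{-BM}/L^3)$. This is $\Omega(p^\epsilon/L^3)$ by the choice of $M$, so it diverges. With probability tending to one, at least half of the expected number occur.

On $E_i$, we have $\Lambda_i\le Du+D(v-M)+2\epsilon L$. Using (8) and $Du+\varphi(v)\le(1-8\epsilon)L$, we obtain
$$\sum_{i\in S}e^{-\Lambda_i}\ge\Omega\Big(\frac k{L^3}\Big)e^{-BM-Du-D(v-M)-2\epsilon L}\ge\Omega\Big(\frac k{L^3}\Big)p^{-1+2\epsilon}.$$
This exceeds $kL/p$ for large $p$.

By Lemma 2, the probability of having $\epsilon k$ weak items that are not lucky must therefore vanish. Since $\Delta_i\le L$, we conclude that $\mathbb E\sum_i\Delta_i\le10\epsilon kL+o(kL)$. As $\epsilon$ is arbitrary, the lemma follows. ∎

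### C. Uncertainty Left by the First Stage

An algorithm might give some defectives very few first-stage tests, and rely on the part of $\varphi$ with slope $D$. The next lemma shows that it must then also locate those items in the second stage.

**Lemma 4.** *We have*
$$H(S\mid\mathbf Y_1)\ge\mathbb E\sum_{i\in S}\big(\log(p/k)-DN_{1,i}\big)^+-2k.$$

*Proof.* Let $d=\lfloor p/k\rfloor$. Draw disjoint bins $\mathcal V=(U_1,\dots,U_k)$ of size $d$ uniformly at random, and draw $J_b$ uniformly from $U_b$, independently for each $b$. The set $S=\{J_1,\dots,J_k\}$ has the required distribution. Conditioning reduces entropy, so
$$H(S\mid\mathbf Y_1)\ge\sum_{b=1}^kH(J_b\mid\mathbf Y_1,\mathcal V,J_{-b}),$$
where $J_{-b}=(J_c)_{c\neq b}$.

Fix $\mathcal V$ and $J_{-b}$, and let $T=S\setminus\{J_b\}$. The conditional law of $\mathbf Y_1$ is $\bar P=d^{-1}\sum_{j\in U_b}P_{T\cup\{j\}}$, where we restrict all laws to the first stage. Put $\zeta=\log\big(P_T(\mathbf Y_1)/\bar P(\mathbf Y_1)\big)$. Then $\mathbb E\zeta^+\le\mathbb Ee^\zeta=1$.

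The negative logarithm of the posterior probability of $J_b$ equals $\log d-\Lambda_{1,J_b}-\zeta$. It is nonnegative, so it is at least $(\log d-\Lambda_{1,J_b})^+-\zeta^+$. Jensen's inequality over the noise gives
$$H(J_b\mid\mathbf Y_1,\mathcal V,J_{-b})\ge\mathbb E\big(\log d-DN_{1,J_b}\big)^+-1.$$
Sum over $b$ and use $\log d\ge\log(p/k)-1$. ∎

### D. Proof of Theorem 2

Let $q_r$ be the probability that a stage-$r$ test contains a defective, averaged over the tests of that stage. Subadditivity of entropy and concavity give
$$I(S;\mathbf Y_1)\le n_1I(q_1),\qquad I(S;\mathbf Y_2\mid\mathbf Y_1)\le n_2I(q_2),$$
where the left sides are mutual informations. Fano's inequality gives $H(S\mid\mathbf Y_1,\mathbf Y_2)=o(kL)$. Together with $H(S)\ge k\log(p/k)$, this proves (5). It also gives
$$H(S\mid\mathbf Y_1)\le n_2I(q_2)+o(kL).\tag{9}$$

Next, we claim that
$$\mathbb E\sum_{i\in S}N_{1,i}\le n_1\big(s(q_1)+o(1)\big),\qquad \mathbb E\sum_{i\in S}N_{2,i}\le n_2q_2.\tag{10}$$
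The second bound is immediate. For the first, consider a fixed pool of size $z$. Let $\beta_0$ and $\beta_1$ be the probabilities that it contains no defective and exactly one defective.

- If $z\le p/\sqrt k$, then $\beta_1=\beta_0zk/(p-z-k+1)$ and $\beta_0\le e^{-zk/p}$. Hence $\beta_1\le(1+o(1))\beta_0\log(1/\beta_0)$.
- If $z>p/\sqrt k$, then $\beta_1\le k(1-z/p)^{k-1}=o(1)$.

Thus $\beta_1\le s(1-\beta_0)+o(1)$ uniformly in $z$. Concavity of $s$ proves (10).

To prove (6), note that every real $x\le\varphi(N)$ satisfies
$$x\le BN+(1-1/\kappa)(x-\log k)^+ .$$
This is clear if $x\le BN$. Otherwise $x\le DN-(\kappa-1)\log k$, and we divide by $\kappa$ and rearrange. Taking $x=L-DN_{1,i}-\Delta_i$ and $N=N_{2,i}$ yields
$$L\le DN_{1,i}+BN_{2,i}+(1-1/\kappa)\big(\log(p/k)-DN_{1,i}\big)^++\Delta_i .$$
Sum over $i\in S$ and take expectations. Lemmas 3 and 4, together with (9) and (10), give (6).

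Finally, for each $i\in S$, either $BN_{2,i}\ge\log k$ or $\varphi(N_{2,i})=BN_{2,i}$. In both cases,
$$\log k\le DN_{1,i}+BN_{2,i}+\Delta_i.\tag{11}$$
Summing and using Lemma 3, (10) and $s\le1/e$ gives (7). ∎

## IV. Matching the Bounds

The following lemma says that, for the purposes of (5) and (6), a second-stage test is never worth more than a suitable first-stage test. It is proved in Appendix B.

**Lemma 5.** *If $\rho\in[0.01,1/2)$, then for every $q\in[0,1]$ there is $q'\in[0,1]$ with $I(q')\ge I(q)$ and $Ds(q')\ge g(q)$.*

**Theorem 3 (Exact threshold).** *Let $\rho\in[0.01,1/2)$ and $\theta\in(0,1)$. Every two-stage algorithm with $P_e\to0$ satisfies $n\ge(1-o(1))n^*$. For every $\eta>0$, a polynomial-time two-stage algorithm attains $P_e\to0$ with $n\le(1+\eta)n^*$.*

*Proof.* The second claim is Theorem 1. For the first, we may assume that $n=O(kL)$. Apply Lemma 5 to $q_2$, and put $\bar q=(n_1q_1+n_2q')/n$. By concavity, (5) and (6) imply
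$$nI(\bar q)\ge(1-o(1))k\log(p/k),\qquad nDs(\bar q)\ge(1-o(1))k\log p .$$
Hence $n\ge(1-o(1))n^*$. ∎

Our next result holds at all noise levels. Let $c_r(\theta)$ be the infimum of the constants $c$ for which an $r$-stage algorithm attains $P_e\to0$ with $n\le ck\log k$.

**Theorem 4.** *Let $\rho\in(0,1/2)$.*

*(a) A two-stage algorithm can attain $P_e\to0$ with $(1+o(1))k\log(p/k)/C$ tests if and only if $\theta\le\theta_c=1-\frac{2C}{D\log2}$.*

*(b) We have*
$$c_1(\theta)\ge\frac eB\ \text{ for all }\theta,\qquad\lim_{\theta\to1}c_2(\theta)=\min\Big\{\frac eD,\frac1B\Big\},\qquad\limsup_{\theta\to1}c_3(\theta)\le\frac1D .$$

*Proof.* (a) We have $s(1/2)=(\log2)/2$, so $\theta\le\theta_c$ is equivalent to $(1-\theta)Ds(1/2)\ge C$. Sufficiency follows from Theorem 1 by taking $q=1/2$ in (3) and letting $\eta$ tend to zero slowly.

For necessity, pass to a subsequence on which $n_r/n$ and $q_r$ converge. By (5), we have $q_r\to1/2$ whenever $n_r/n$ has a positive limit. Appendix B shows that $g(1/2)\le Ds(1/2)$ for every $\rho$. Thus (6) gives $nDs(1/2)\ge(1-o(1))kL$, which forces $\theta\le\theta_c$.

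(b) The lower bound on $c_2$ is (7). The upper bound follows from (1) and from Theorem 1 with $q=1-1/e$. The bound on $c_3$ follows from (2).

For $c_1$, regard a non-adaptive algorithm as one whose first stage is empty. Its second-stage pools are then fixed, so the proof of (10) gives $\mathbb E\sum_iN_{2,i}\le n(1/e+o(1))$. Summing (11) and applying Lemma 3 yields $nB/e\ge(1-o(1))k\log k$. ∎

As $\theta\to1$, the second stage therefore saves a factor of at least $\max\{e,\kappa\}$. The third stage saves a further factor of at least $\min\{e,\kappa\}$, which exceeds $2$.

The equation $\kappa=e$ holds at $\rho_0\approx0.0066$. For $\rho<\rho_0$, the two-stage algorithm of [1], which retests each candidate individually, is optimal in the limit $\theta\to1$. For $\rho>\rho_0$, it is better to confirm the candidates within the first stage.

For $\rho\ge0.01$, the separation from three stages also holds at explicit values of $\theta$. Since $n^*\ge ekL/D$, Theorem 3 and (2) show that three stages are strictly better whenever $\theta>(D-eC)/(D-C)$.

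## V. Other Observation Models

The proof of Theorem 1 applies to every binary channel with $W_1(1)>W_0(1)$. If a test without defectives is never positive, then $D=\infty$ and the second term in (3) disappears.

**Theorem 5.** *Consider the Z-channel, with $W_0(1)=0$, $W_1(1)>0$ and capacity $C$. For all $\theta\in(0,1)$ and $\eta>0$, a two-stage algorithm attains $P_e\to0$ with at most $(1+\eta)k\log(p/k)/C$ tests and decoding time $O(np)$.*

This matches the capacity bound [4]. The corresponding result of [1] uses three stages and an exhaustive search. Thus a third stage gives no first-order gain on the Z-channel, in contrast with symmetric noise.

## VI. Conclusion

We have determined the two-stage threshold for symmetric noise with $\rho\ge0.01$ at every sparsity exponent, and attained it efficiently. The optimal algorithm spends almost all of its tests in the first stage, where the same pools both locate and confirm the defectives. At every positive noise level, a third stage saves a constant factor once $\theta$ is close enough to one.

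The case $\rho<0.01$ with fixed $\theta>\theta_c$ remains open. Theorem 4 suggests that, at very low noise, an optimal algorithm may need to combine confirmation in the first stage with retesting in the second.

## Appendix

### A. Recovering the Remaining Defectives

We use the NCOMP rule of [12]; see also [1]. Suppose that at most $k'=\lceil\alpha k\rceil$ defectives remain. Put
$$\gamma=\frac{W_1(1)-W_0(1)}4,\qquad n_2=\Big\lceil\frac{4k'L}{\gamma^2}\Big\rceil .$$
Include each remaining item in each of $n_2$ tests independently with probability $1/(2k')$. Declare an item defective if at least a fraction $W_1(1)-\gamma$ of its tests are positive.

By the Chernoff bound, an item is in fewer than $n_2/(4k')$ tests with probability at most $e^{-n_2/(16k')}\le p^{-2}$. Now condition on its column. Its tests are independently positive with probability $W_1(1)$ if it is defective. Otherwise, each of its tests contains a defective with probability at most $1/2$, and so is positive with probability at most $W_1(1)-2\gamma$.

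If the item is in at least $n_2/(4k')$ tests, Hoeffding's inequality bounds its error probability by $e^{-\gamma^2n_2/(2k')}\le p^{-2}$. A union bound gives total error probability at most $2/p$.

### B. Channel Inequalities and Proof of Lemma 5

**Monotonicity of $\kappa$.** With $\xi=\frac12\log\frac{1-\rho}\rho$, we have $D=2\xi\tanh\xi$ and $B=\log\cosh\xi$. Both vanish at $\xi=0$, and the ratio of their derivatives is $2+4\xi/\sinh(2\xi)$. This ratio decreases from $4$ to $2$, and $D/B$ is a weighted average of it over $(0,\xi)$. Hence $\kappa$ decreases from $4$ to $2$ in $\xi$, and so increases in $\rho$.

**A bound on $I$.** We claim that
$$I(q)\le q(1-q)D.\tag{12}$$
The function $\psi(q)=q(1-q)D-I(q)$ is symmetric about $1/2$, and $\psi(0)=\psi'(0)=\psi'(1/2)=0$. With $t=\rho+(1-2\rho)q$, we have
$$\psi''(q)=-2D+\frac{(1-2\rho)^2}{t(1-t)},$$
which decreases on $[0,1/2]$. Thus $\psi'$ is concave and nonnegative on that interval, proving (12). In particular, $C\le D/4$, which gives $\theta_c\ge1-1/(2\log2)>0.278$.

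**Reduction to two inequalities.** Write $x=1/\kappa$, $q_e=1-1/e$, and
$$\Gamma(q)=\frac{g(q)}D=xq+(1-x)\frac{I(q)}D .$$
It suffices to show that
$$\Gamma(q)\le\max\{s(q),s(1/2)\}\qquad(q\le q_e),\tag{13}$$
$$\Gamma(q)\le1/e\qquad(q\ge q_e).\tag{14}$$
In the first case, take $q'=q$ or $q'=1/2$. In the second, take $q'=q_e$ and use the fact that $I$ decreases on $[1/2,1]$.

**The range $\rho\ge0.05$.** Here $x\le0.314$, so (12) gives $\Gamma(q)\le q-0.686q^2$. This is at most $0.365<1/e$, proving (14). Moreover,
$$\frac{q-s(q)}{q^2}=\sum_{j\ge2}\frac{q^{j-2}}{j(j-1)}$$
is increasing, and is below $0.662$ at $q_e$. Hence $\Gamma(q)\le s(q)$ for $q\le q_e$, proving (13).

**The range $0.01\le\rho\le0.05$.** We make the dependence on $\rho$ explicit. On an interval $[\rho_-,\rho_+]$, choose constants
$$\bar x\ge1/\kappa(\rho_-),\qquad \omega\ge(1-\bar x)/D(\rho_+).$$
By (12), the expression defining $\Gamma$ is non-decreasing in $x$. Also, $x$, $D$ and $I(q)$ are non-increasing in $\rho$, the last by data processing. Therefore
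$$\Gamma(q)\le\bar xq+\omega I_{\rho_-}(q).$$
For $q\le q_e$, this is at most
$$\Gamma_1:=\bar xq_e+\omega C(\rho_-).$$
For all $q$, apply $H_2(t)+ut\le\log(1+e^u)$ with $t=\rho_-+(1-2\rho_-)q$ and $u=\bar x/(\omega(1-2\rho_-))$. This bounds $\Gamma(q)$ by
$$\Gamma_2:=\omega\big(\log(1+e^u)-u\rho_--H_2(\rho_-)\big).$$
The following choices cover the range. The last two columns are rounded upward.

| $[\rho_-,\rho_+]$ | $\bar x$ | $\omega$ | $\Gamma_1$ | $\Gamma_2$ |
|---|---|---|---|---|
| $[0.010,0.012]$ | 0.359 | 0.149 | 0.322 | 0.367 |
| $[0.012,0.018]$ | 0.355 | 0.168 | 0.330 | 0.367 |
| $[0.018,0.030]$ | 0.344 | 0.201 | 0.339 | 0.364 |
| $[0.030,0.040]$ | 0.330 | 0.230 | 0.338 | 0.355 |
| $[0.040,0.050]$ | 0.321 | 0.257 | 0.338 | 0.351 |

Since $s(1/2)>0.3465$ and $1/e>0.3678$, both (13) and (14) hold. This proves Lemma 5. ∎

**The inequality $g(1/2)\le Ds(1/2)$.** For $\rho\ge0.01$, this is (13) at $q=1/2$. For $\rho<0.01$, we have $D>4.5$, so $C/D<0.155$. Since $x<1/2$,
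$$\Gamma(1/2)\le\frac x2+0.155(1-x)<0.328<s(1/2).$$

## References

[1] J. Scarlett, "Noisy adaptive group testing: Bounds and algorithms," *IEEE Trans. Inf. Theory*, 2019; arXiv:1803.05099.

[2] J. Scarlett, "An efficient algorithm for capacity-approaching noisy adaptive group testing," *ISIT*, 2019; arXiv:1911.02764.

[3] B. Teo and J. Scarlett, "Noisy adaptive group testing via noisy binary search," arXiv:2106.12193.

[4] L. Baldassini, O. Johnson, and M. Aldridge, "The capacity of adaptive group testing," *ISIT*, 2013.

[5] J. Chen and J. Scarlett, "Exact thresholds for noisy non-adaptive group testing," *SODA*, 2025; arXiv:2401.04884.

[6] A. Coja-Oghlan, M. Hahn-Klimroth, L. Hintze, D. Kaaser, L. Krieg, M. Rolvien, and O. Scheftelowitsch, "Noisy group testing via spatial coupling," arXiv:2402.02895.

[7] L. Hintze, L. Krieg, O. Scheftelowitsch, and H. Zhu, "Noisy linear group testing: Exact thresholds and efficient algorithms," arXiv:2411.03839.

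[8] A. Coja-Oghlan, O. Gebhard, M. Hahn-Klimroth, and P. Loick, "Optimal group testing," *COLT*, 2020.

[9] M. Mézard and C. Toninelli, "Group testing with random pools: Optimal two-stage algorithms," *IEEE Trans. Inf. Theory*, 2011.

[10] D. McMorrow and J. Scarlett, "Optimal non-adaptive group testing with one-sided error guarantees," arXiv:2506.10374.

[11] J. Scarlett and V. Cevher, "Near-optimal noisy group testing via separate decoding of items," *IEEE J. Sel. Topics Signal Process.*, 2018.

[12] C. L. Chan, P. H. Che, S. Jaggi, and V. Saligrama, "Non-adaptive probabilistic group testing with noisy measurements: Near-optimal bounds with efficient algorithms," *Allerton*, 2011.

[13] R. Dorfman, "The detection of defective members of large populations," *Ann. Math. Statist.*, 1943.

[14] M. Aldridge, O. Johnson, and J. Scarlett, "Group testing: An information theory perspective," *Found. Trends Commun. Inf. Theory*, 2019.
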